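\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3.5cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\rd}{{\rm d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Harmonic maps with least Morse index]{Harmonic maps from $\S^m$ into spheres and complex projective spaces with least Morse index}
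\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-constant harmonic map from $\S^m$, $m\ge3$, has Morse index at least $m+1$. We classify the smooth maps of index $m+1$ when the target is any complex projective space $\CP^n$, or a sphere $\S^k$ with $k\ge\min\{m,7\}$. They are the isometries of $\S^m$ and, for $m=2n+1$, the maps $h\circ\pi\circ\Xi$, where $\Xi$ is an isometry, $\pi$ is the Hopf map and $h$ is an automorphism of $\CP^n$. The main step is the range $7\le k<m$, in which we show that the least eigenvalue of the Jacobi operator is strictly smaller than $2-m$. For $k\ge7$ we obtain the bound $\ind(u)\ge\max\{m,k\}+1$, with equality only for equatorial embeddings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m\ge3$ and let $u:\S^m\to N$ be a smooth non-constant harmonic map. Xin \cite{Xin80} showed that $u$ is unstable. El Soufi \cite{ES95} showed that the conformal vector fields of $\S^m$ produce $m+1$ independent eigenfields of the Jacobi operator with eigenvalue $2-m$. Thus
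\begin{equation}\label{eq:ES}
\ind(u)\ge m+1,\qquad \lambda_1(u)\le 2-m,
\end{equation}
where $\lambda_1(u)$ is the least eigenvalue. This paper is about the maps with $\ind(u)=m+1$. They are of interest in regularity theory, as the links of those isolated singularities which survive perturbations of the data; see \cite{GL26,Li26b}.

Urakawa \cite{Ura87} found that the Hopf map $\S^3\to\S^2$ has index $4$, and Rivi\`ere \cite{Riv23} proved that every harmonic map $\S^3\to\S^2$ of index $4$ factors through it. Chen, Wang and Zhang recently settled the case of the Hopf maps $\pi:\S^{2n+1}\to\CP^n$ for all $n$.

\medskip
\noindent{\bf Theorem A} (Chen--Wang--Zhang \cite{CWZ26}). {\it A smooth non-constant harmonic map $u:\S^{2n+1}\to\CP^n$ has index $2n+2$ if and only if $u=h\circ\pi\circ\Xi$, with $\Xi$ an isometry of $\S^{2n+1}$ and $h$ a holomorphic self-map of $\CP^n$ of degree one.}
\medskip

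Parts of Theorem A were obtained independently in \cite{GL26,Lar26,LS26,Sur26}. In particular, Surkov \cite{Sur26} allows arbitrary dimensions: a harmonic map $\S^m\to\CP^n$ of index $m+1$ exists only for odd $m$, and it factors through a Hopf map and a holomorphic map. For spherical targets, the basic result concerns self-maps.

\medskip
\noindent{\bf Theorem B} (Nakajima \cite{Nak09}). {\it If $m\ge3$ and $u:\S^m\to\S^m$ is a smooth harmonic map with $\lambda_1(u)=2-m$, then $u$ is an isometry.}
\medskip

Maps into spheres of larger dimension, and their index, are studied by Li \cite{Li26a}. For maps $\S^m\to\S^k$ with $3\le k<m$, we know of no pair $(m,k)$ for which it had been decided whether the value $m+1$ occurs. Lara and Loubeau \cite{LL26} computed the indices $45$ and $153$ of the Hopf maps $\S^7\to\S^4$ and $\S^{15}\to\S^8$, and asked for the least index of a harmonic map between these spheres.

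Our main result extends Theorems A and B to all pairs $(\S^m,\CP^n)$, and to all pairs $(\S^m,\S^k)$ except those with $3\le k\le 6$ and $m>k$. (The case $k=2$ is that of $\CP^1$, and harmonic maps $\S^m\to\S^1$ are constant.)

\begin{theorem}\label{thm:main}
Let $m\ge3$. Let $N$ be either $\CP^n$ with $n\ge1$, or $\S^k$ with $k\ge\min\{m,7\}$. A smooth non-constant harmonic map $u:\S^m\to N$ has Morse index $m+1$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $N=\S^m$ and $u$ is an isometry.
\item[(ii)] $N=\CP^n$, $m=2n+1$, and $u=h\circ\pi\circ\Xi$, with $\Xi$ an isometry of $\S^m$ and $h$ a holomorphic self-map of $\CP^n$ of degree one.
\end{enumerate}
\end{theorem}

We split the proof into three theorems according to the target. The first is the principal new result.

\begin{theorem}\label{thm:low}
Let $7\le k<m$ and let $u:\S^m\to\S^k$ be a smooth non-constant harmonic map. Then $\lambda_1(u)<2-m$. In particular, $\ind(u)\ge m+2$.
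\end{theorem}

For example, no harmonic map $\S^{15}\to\S^8$ attains El Soufi's value $16$.

Two features distinguish this range. Unlike $\CP^n$, the target has no complex structure with which to rotate El Soufi's eigenfields. Moreover, there is a singular map which is extremal for the problem, namely
\begin{equation}\label{eq:model}
u_0(y,z)=\frac{y}{|y|},\qquad (y,z)\in\S^m\subset\R^{k+1}\times\R^{m-k};
\end{equation}
see Remark \ref{rem:model}. A local estimate therefore has to be exact on $u_0$. For $k<m$, the usual combination of the Bochner formula with a refined Kato inequality is not.

We use instead the test function $|u^*g|^{1/2}$, where $g$ is the metric of the target. To its Bochner formula we add the divergence of a vector field which is orthogonal to the fibres of $u$. This divergence contains no third derivatives of $u$, and its curvature term is the one needed to make the estimate exact on $u_0$. The use of such a divergence is in the spirit of Lin's proof \cite{Lin87} that $x/|x|$ minimizes energy. In the equality case $u$ turns out to be a submersion with integrable horizontal distribution, which the topology of $\S^m$ forbids.

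Next we consider $k\ge m$. An \emph{equatorial embedding} is the restriction to $\S^m$ of a linear isometric map $\R^{m+1}\to\R^{k+1}$.

\begin{theorem}\label{thm:high}
Let $3\le m\le k$ and let $u:\S^m\to\S^k$ be a smooth non-constant harmonic map. Either $u$ is an equatorial embedding and $\ind(u)=k+1$, or $\ind(u)\ge k+2$.
\end{theorem}

For $k=m$ this follows from Theorem B. The eigenvalue estimate behind it comes from the established Bochner--Kato method of \cite{SU84,Oka94,LW06,Nak09}, to which we add a trace argument to count eigenvalues. We include it to complete the classification, and do not claim priority over \cite{Li26a} in this range. Together, the two theorems give the following.

\begin{corollary}
Let $m\ge3$ and $k\ge7$. Every smooth non-constant harmonic map $u:\S^m\to\S^k$ satisfies $\ind(u)\ge\max\{m,k\}+1$. Equality holds if and only if $m\le k$ and $u$ is an equatorial embedding.
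\end{corollary}

Finally, the relation between the two dimensions in Theorem A is a consequence of the index condition.

\begin{theorem}\label{thm:CP}
Let $m\ge3$, $n\ge1$, and let $u:\S^m\to\CP^n$ be a smooth harmonic map with $\ind(u)=m+1$. Then $m=2n+1$ and $u$ is as in Theorem \ref{thm:main}\,{\rm(ii)}.
\end{theorem}

This is obtained by combining the factorization of \cite{CWZ26,Sur26} with the polynomial variations of \cite{CWZ26}.

\begin{remark}
We expect Theorem \ref{thm:low} to hold for all $3\le k<m$, which would complete the classification for spheres. We have not proved this for $3\le k\le6$. The assumption $k\ge7$ is needed only in the algebraic Lemma \ref{lem:alg}. We also do not determine the least index when $k<m$.
\end{remark}

\noindent\textit{Organization of the paper.} Section \ref{sec2} recalls El Soufi's eigenfields and the test fields for spherical targets, and derives three divergence formulas. Theorems \ref{thm:low} and \ref{thm:high} are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} contains the proofs of Theorems \ref{thm:CP} and \ref{thm:main}.

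\section{Preliminaries}\label{sec2}

All spheres have radius one, $\CP^n$ has holomorphic sectional curvature $4$, and $\Delta=\dv\nabla$. Integrals are taken over $\S^m$, $m\ge3$. Throughout, $u$ is a smooth non-constant harmonic map and $\{e_i\}$ is a local orthonormal frame of $\S^m$. We write $u_i=\rd u(e_i)$ and $u_{ij}=\nabla\rd u(e_i,e_j)$, so that $u_{ij}=u_{ji}$ and $\sum_iu_{ii}=0$.

\subsection{The Jacobi operator and the conformal vector fields}

The Jacobi operator and the index form of $u:\S^m\to N$ are
\[
Lw=\nabla^*\nabla w-\sum_iR^N(w,u_i)u_i,\qquad I(w)=\int\<Lw,w\>,\qquad w\in\Gamma(u^*TN).
\]
The index is the number of negative eigenvalues of $L$, counted with multiplicity. For $a\in\R^{m+1}$ let $X_a(x)=a-\<a,x\>x$, and set
\[
\K=\{\rd u(X_a)\mid a\in\R^{m+1}\}.
\]

\begin{lemma}[\cite{ES95}; see also {\cite[Section 2]{CWZ26}}]\label{lem:ES}
The map $a\mapsto\rd u(X_a)$ is injective, and $Lw=(2-m)w$ for all $w\in\K$.
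\end{lemma}

Consequently, if $\ind(u)=m+1$, then
\begin{equation}\label{eq:least}
L+m-2\ge0\qquad\text{and}\qquad\ker(L+m-2)=\K .
\end{equation}

\subsection{Test fields for maps into spheres}

Let $N=\S^k\subset\R^{k+1}$. On $\R^{k+1}$-valued and on scalar functions we consider the operator $D=-\Delta-|\rd u|^2$. The harmonic map equation is $Du=0$. A section of $u^*T\S^k$ is a function $w$ with $\<w,u\>=0$, and the Gauss formula gives
\[
I(w)=\int\big(|\rd w|^2-|\rd u|^2|w|^2\big)=\int\<Dw,w\>.
\]
The following test fields go back to Leung \cite{Leu82} and Schoen--Uhlenbeck \cite{SU84}.

\begin{lemma}\label{lem:test}
Let $\phi\in C^\infty(\S^m)$ and $b\in\R^{k+1}$. Set $f_b=\<u,b\>$ and $w_b=\phi\,(b-f_bu)$. Then
\begin{equation}\label{eq:test}
I(w_b)=\int(|b|^2-f_b^2)\,\phi D\phi+\int\phi^2\big(|\nabla f_b|^2+|\rd u|^2f_b^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For any function $r$ we have $|\rd(ru)|^2=|\nabla r|^2+r^2|\rd u|^2$, so $\int\<D(ru),ru\>=\int|\nabla r|^2$. Taking $r=\phi f_b$ gives
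\[
I(w_b)=\int(|b|^2-2f_b^2)\,\phi D\phi+\int|\nabla(\phi f_b)|^2 .
\]
Integration by parts shows that the last integral equals $\int(\phi^2|\nabla f_b|^2-f_b^2\phi\Delta\phi)$. Now substitute $-\Delta\phi=D\phi+|\rd u|^2\phi$.
\end{proof}

Summing \eqref{eq:test} over an orthonormal basis of $\R^{k+1}$, we obtain
\begin{equation}\label{eq:sum}
\sum_bI(w_b)=k\int\Big(|\nabla\phi|^2-\frac{k-2}{k}|\rd u|^2\phi^2\Big),\qquad\sum_b|w_b|^2=k\phi^2 .
\end{equation}

\subsection{Three divergence formulas}

We keep $N=\S^k$. In this subsection repeated indices are summed. Define
\[
\gamma_{ij}=\<u_i,u_j\>,\qquad t_r=\tr(\gamma^r),\qquad\Gamma_{ijl}=\<u_i,u_{jl}\> .
\]
Thus $t_1=|\rd u|^2$, $t_2=|u^*g|^2$, and $\Gamma$ is symmetric in its last two indices. Moreover,
\begin{equation}\label{eq:dgamma}
\nabla_l\gamma_{ij}=\Gamma_{ijl}+\Gamma_{jil}.
\end{equation}
We introduce the vector fields
\[
V_l=\Gamma_{iil}=\tfrac12\nabla_lt_1,\qquad Z_l=\gamma_{ij}\Gamma_{ijl}=\tfrac14\nabla_lt_2,\qquad Y_l=\gamma_{lj}V_j-\gamma_{ij}\Gamma_{lij},
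\]
and the functions
\[
P=\gamma_{ij}\<u_{il},u_{jl}\>,\qquad T=\Gamma_{ijl}\Gamma_{jil}.
\]
The field $Y$ is the one mentioned in the Introduction. By \eqref{eq:dgamma} and harmonicity,
\begin{equation}\label{eq:cons}
\nabla_i\gamma_{ij}=V_j .
\end{equation}

\begin{lemma}\label{lem:div}
We have
\begin{align}
\dv V&=|\nabla\rd u|^2+(m-1)t_1-t_1^2+t_2,\label{eq:divV}\\
\dv Z&=|\Gamma|^2+T+P+(m-1)t_2-t_1t_2+t_3,\label{eq:divZ}\\
\dv Y&=|V|^2+P-2T-t_1t_2+t_3+t_1^2-t_2.\label{eq:divY}
\end{align}
\end{lemma}

\begin{proof}
Both spheres have curvature one, so the Ricci identity reads
\begin{equation}\label{eq:ricci}
\nabla_lu_{ij}-\nabla_iu_{lj}=(\gamma_{ij}-\delta_{ij})u_l-(\gamma_{lj}-\delta_{lj})u_i .
\end{equation}
Contracting $l$ with $j$ gives
\[
\nabla_ju_{ij}=\gamma_{ij}u_j+(m-1-t_1)u_i .
\]
Now \eqref{eq:divV} follows from $\dv V=|\nabla\rd u|^2+\<u_i,\nabla_lu_{il}\>$, and \eqref{eq:divZ} follows from
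\[
\dv Z=(\Gamma_{ijl}+\Gamma_{jil})\Gamma_{ijl}+P+\gamma_{ij}\<u_i,\nabla_lu_{jl}\> .
\]
For the last formula, \eqref{eq:dgamma}, \eqref{eq:cons} and $u_{ll}=0$ give
\begin{align*}
\nabla_l(\gamma_{lj}V_j)&=|V|^2+P+\gamma_{lj}\<u_i,\nabla_lu_{ij}\>,\\
\nabla_l(\gamma_{ij}\Gamma_{lij})&=(\Gamma_{ijl}+\Gamma_{jil})\Gamma_{lij}+\gamma_{ij}\<u_l,\nabla_lu_{ij}\>=2T+\gamma_{lj}\<u_i,\nabla_iu_{lj}\> .
\end{align*}
By \eqref{eq:ricci}, the difference of the two third order terms is
\[
\gamma_{lj}\big((\gamma_{ij}-\delta_{ij})\gamma_{il}-(\gamma_{lj}-\delta_{lj})t_1\big)=t_3-t_2-t_1t_2+t_1^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{sec3}

In this section $7\le k<m$, and all sums are written explicitly. Set
\[
c=\frac1{k-1}\le\frac16,\qquad\text{so that}\quad ck=1+c,\quad(1-c)\Big(1-\frac1k\Big)=\frac{k-2}{k}.
\]
Subtracting $c$ times \eqref{eq:divY} from \eqref{eq:divZ} and using these two relations, we find
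\begin{equation}\label{eq:comb}
\dv(Z-cY)=\cA+\cR+\Big(m-2-\frac{k-2}{k}\,t_1\Big)t_2,
\end{equation}
where
\begin{align*}
\cA&=|\Gamma|^2+3cT+(1-c)(P+T)-c|V|^2,\\
\cR&=c\,(kt_2-t_1^2)+\frac{1-c}{k}\,(kt_3-t_1t_2).
\end{align*}
We shall also need
\[
\cB=3|Z|^2-2c\<Z,Y\> .
\]

\subsection{The pointwise inequalities}

Fix a point and choose the frame so that $\gamma={\rm diag}(a_1,\dots,a_m)$ with $a_1\ge\dots\ge a_m\ge0$. Since $\rd u$ has rank at most $k$, we have $a_i=0$ for $i>k$. Note that
\begin{equation}\label{eq:vanish}
\Gamma_{ijl}=0\quad\text{whenever }a_i=0 .
\end{equation}
First,
\begin{equation}\label{eq:R}
\cR=\sum_{1\le i<j\le k}(a_i-a_j)^2\Big(c+\frac{1-c}{k}(a_i+a_j)\Big)\ge0,
\end{equation}
with equality only if $a_1=\dots=a_k$. The terms that are quadratic in $\nabla\rd u$ are controlled by the next lemma.

\begin{lemma}\label{lem:alg}
We have $\cA\ge0$. If $t_2>0$, then
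\begin{equation}\label{eq:alg}
\cA-\frac{\cB}{t_2}\ \ge\ (1-3c)\sum_{i,j,l\ \mathrm{distinct}}\Gamma_{ijl}^2 .
\end{equation}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} We show that $\cA\ge0$.

The vectors $u_j/\sqrt{a_j}$ with $a_j>0$ are orthonormal. Bessel's inequality gives
\[
P=\sum_{i,l}a_i|u_{il}|^2\ge\sum_l\sum_{a_i,a_j>0}\frac{a_i}{a_j}\Gamma_{jil}^2 .
\]
By \eqref{eq:vanish}, only the indices with $a_i,a_j>0$ contribute to $T$. Hence
\begin{equation}\label{eq:PT}
P+T\ge\frac12\sum_l\sum_{a_i,a_j>0}\Big(\sqrt{\frac{a_i}{a_j}}\,\Gamma_{jil}+\sqrt{\frac{a_j}{a_i}}\,\Gamma_{ijl}\Big)^2\ge2\sum_{i,l}\Gamma_{iil}^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $|T|\le|\Gamma|^2$ and $|V|^2\le k\sum_{i,l}\Gamma_{iil}^2$. Since $3c\le1$ and $ck=1+c\le2(1-c)$, we obtain $\cA\ge0$.

\smallskip
\noindent{\bf Step 2.} We split \eqref{eq:alg} into $m$ independent inequalities.

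Estimate $P+T$ by \eqref{eq:PT}. The components of $\Gamma$ with three distinct indices then occur only in $|\Gamma|^2+3cT$. By the Cauchy--Schwarz inequality, their contribution is at least the right-hand side of \eqref{eq:alg}.

In every other component exactly one index $l$ occurs an odd number of times. For fixed $l$ these components are
\[
x_i=\Gamma_{iil}=\Gamma_{ili}\quad(1\le i\le m),\qquad y_i=\Gamma_{lii}\quad(i\ne l).
\]
They contribute $x_l^2+\sum_{i\ne l}(2x_i^2+y_i^2)$ to $|\Gamma|^2$, and $x_l^2+\sum_{i\ne l}(x_i^2+2x_iy_i)$ to $T$. Put
\[
s=\sum_{i\ne l}x_i,\qquad\zeta=\frac1{t_2}\sum_ia_ix_i .
\]
Then $V_l=x_l+s$, $Z_l=t_2\zeta$ and $Y_l=a_ls-\sum_{i\ne l}a_iy_i$. It therefore suffices to show, for each $l$, that
\begin{align*}
F:={}&(3+c)x_l^2+\sum_{i\ne l}\big((4+c)x_i^2+y_i^2+6cx_iy_i\big)\\
&-c(x_l+s)^2-3t_2\zeta^2+2c\zeta\Big(a_ls-\sum_{i\ne l}a_iy_i\Big)
\end{align*}
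is non-negative.

Let $z_i=x_i-\zeta a_i$. Then $\sum_ia_iz_i=0$ and $\sum_ix_i^2=t_2\zeta^2+\sum_iz_i^2$. Substituting $\zeta a_i=x_i-z_i$ in the last term of $F$, we get
\begin{equation}\label{eq:F}
F=3\sum_iz_i^2-cs^2-2cz_ls+\sum_{i\ne l}\big((1+c)x_i^2+y_i^2+2c(2x_i+z_i)y_i\big).
\end{equation}
By \eqref{eq:vanish}, $x_i=z_i=0$ for $i>k$.

\smallskip
\noindent{\bf Step 3.} We prove that $F\ge0$.

If $l>k$, then $z_l=0$ and all $y_i$ vanish. Moreover $cs^2\le ck\sum_ix_i^2=(1+c)\sum_ix_i^2$. Hence $F\ge0$.

Let $l\le k$, and write $\sum'$ for the sum over the $k-1$ indices $i\le k$, $i\ne l$. Now $cs^2\le\sum'x_i^2$. Minimizing \eqref{eq:F} over the $y_i$ gives
\begin{equation}\label{eq:F2}
F\ge3z_l^2-2cz_ls+{\sum}'\big(3z_i^2+cx_i^2-c^2(2x_i+z_i)^2\big).
\end{equation}

\emph{Case $\zeta z_l\ge0$.} Here
\[
{\sum}'x_iz_i={\sum}'z_i^2+\zeta{\sum}'a_iz_i={\sum}'z_i^2-a_l\zeta z_l\le{\sum}'z_i^2,
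\]
so that $\sum'(2x_i+z_i)^2\le\sum'(4x_i^2+5z_i^2)$. Also
\[
3z_l^2-2cz_ls\ge-\frac{c^2s^2}{3}\ge-\frac c3{\sum}'x_i^2 .
\]
Since $c\le\frac16$, \eqref{eq:F2} yields
\[
F\ge\frac{2c}{3}(1-6c){\sum}'x_i^2+(3-5c^2){\sum}'z_i^2\ge0 .
\]

\emph{Case $\zeta z_l<0$.} Here $z_ls=z_l\sum'z_i+\zeta z_l\sum'a_i\le z_l\sum'z_i$, so that
\[
3z_l^2-2cz_ls\ge-\frac{c^2}{3}\Big({\sum}'z_i\Big)^2\ge-\frac c3{\sum}'z_i^2 .
\]
Using $(2x_i+z_i)^2\le5x_i^2+5z_i^2$ in \eqref{eq:F2}, we obtain
\[
F\ge c(1-5c){\sum}'x_i^2+\Big(3-\frac c3-5c^2\Big){\sum}'z_i^2\ge0 .\qedhere
\]
\end{proof}

\subsection{The integral inequality and its equality case}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Suppose that $\lambda_1(u)\ge2-m$. By \eqref{eq:sum} and density,
\begin{equation}\label{eq:stab}
Q(\phi):=\int\Big(|\nabla\phi|^2+\Big(m-2-\frac{k-2}{k}\,t_1\Big)\phi^2\Big)\ge0\qquad\text{for all }\phi\in H^1(\S^m).
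\end{equation}

\noindent{\bf Step 1.} We show that $t_2>0$ everywhere.

For $\eps>0$ let $\rho=t_2+\eps$ and $\phi_\eps=\rho^{1/4}$. Since $\nabla\rho=4Z$, we have $|\nabla\phi_\eps|^2=\rho^{-3/2}|Z|^2$. With \eqref{eq:comb} this gives
\begin{equation}\label{eq:key}
\dv\frac{Z-cY}{\sqrt\rho}=|\nabla\phi_\eps|^2+\Big(m-2-\frac{k-2}{k}\,t_1\Big)\frac{t_2}{\sqrt\rho}+\frac1{\sqrt\rho}\Big(\cA-\frac{\cB}{\rho}+\cR\Big).
\end{equation}
Where $t_2>0$, Lemma \ref{lem:alg} shows that
\[
\cA-\frac\cB\rho=\frac\eps\rho\,\cA+\frac{t_2}\rho\Big(\cA-\frac{\cB}{t_2}\Big)\ge0 .
\]
Where $t_2=0$, both $\cA$ and $\cB$ vanish. We integrate \eqref{eq:key} and use $t_2/\sqrt\rho=\phi_\eps^2-\eps/\sqrt\rho$:
\begin{equation}\label{eq:int}
Q(\phi_\eps)+\int\frac1{\sqrt\rho}\Big(\cA-\frac\cB\rho+\cR\Big)=\int\Big(m-2-\frac{k-2}{k}\,t_1\Big)\frac{\eps}{\sqrt\rho}\le(m-2)\,|\S^m|\sqrt\eps .
\end{equation}
Hence $Q(\phi_\eps)\to0$ as $\eps\to0$. The functions $\phi_\eps$ converge uniformly to $\phi_0=t_2^{1/4}$, and so they are bounded in $H^1$. By weak lower semicontinuity, $\phi_0\in H^1$ and $Q(\phi_0)\le0$.

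In view of \eqref{eq:stab}, $\phi_0$ minimizes $Q$. It is therefore a smooth non-negative solution of
\[
-\Delta\phi_0+\Big(m-2-\frac{k-2}{k}\,t_1\Big)\phi_0=0 .
\]
Since $u$ is not constant, $\phi_0\not\equiv0$. The strong maximum principle gives $\phi_0>0$.

\smallskip
\noindent{\bf Step 2.} We show that $u$ is a submersion with integrable horizontal distribution.

By Step 1 we may take $\eps=0$ in \eqref{eq:int}. It follows that $\cR=0$ and $\cA-\cB/t_2=0$ everywhere. By \eqref{eq:R}, $a_1=\dots=a_k=:a>0$, so $u$ is a submersion.

Take a local orthonormal frame in which $e_1,\dots,e_k$ span $\mathcal H=(\ker\rd u)^\perp$. It diagonalizes $\gamma$ at every point. For $i,j\le k<l$ we have $u_l\equiv0$, and thus $u_{jl}=-\rd u(\nabla_{e_j}e_l)$. Therefore
\[
\Gamma_{ijl}=-a\<e_i,\nabla_{e_j}e_l\>=a\<\nabla_{e_j}e_i,e_l\> .
\]
By \eqref{eq:alg}, this vanishes when $i\ne j$. Hence $\<[e_i,e_j],e_l\>=0$, and $\mathcal H$ is integrable.

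\smallskip
\noindent{\bf Step 3.} Since $\S^m$ is compact, every path in $\S^k$ has a horizontal lift through any point above its origin. Thus each leaf of $\mathcal H$ is a covering space of $\S^k$. As $\S^k$ is simply connected, a leaf is the image of a section $\sigma:\S^k\to\S^m$ with $u\circ\sigma={\rm id}$. This is impossible, because $H_k(\S^m;\mathbb Z)=0$ for $0<k<m$.

We conclude that $\lambda_1(u)<2-m$. A corresponding eigenfield is orthogonal to $\K$, so Lemma \ref{lem:ES} gives $\ind(u)\ge m+2$.
\end{proof}

\begin{remark}\label{rem:model}
For the singular map \eqref{eq:model} one has $t_1=k|y|^{-2}$ and $Y=0$ on $\{y\ne0\}$. The function $\phi_0=t_2^{1/4}$ is a multiple of $|y|^{-1}$, and a direct computation gives
\[
-\Delta\phi_0-\frac{k-2}{k}|\rd u_0|^2\phi_0=(2-m)\phi_0 .
\]
So, for $\eps=0$, the last term of \eqref{eq:key} vanishes identically on $u_0$. The pointwise estimate is thus sharp for every $m>k\ge7$.
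\end{remark}

\section{Proof of Theorem \ref{thm:high}}\label{sec4}

In this section $3\le m\le k$. Let $\mu$ be the least eigenvalue of the scalar operator $-\Delta-\frac{m-2}{m}|\rd u|^2$.

\subsection{The scalar eigenvalue}

The following lemma is proved by the method of \cite{LW06,Nak09}.

\begin{lemma}\label{lem:mu}
If $u$ is not an equatorial embedding, then $\mu<2-m$.
\end{lemma}

\begin{proof}
Let $u^\alpha_i$ and $u^\alpha_{ij}$ denote components in an orthonormal frame of the target. Each matrix $(u^\alpha_{ij})$ is symmetric and trace-free, so its operator norm is at most $\sqrt{(m-1)/m}$ times its Hilbert--Schmidt norm. Since $V_l=\sum_{i,\alpha}u^\alpha_iu^\alpha_{il}$, we obtain the refined Kato inequality
\begin{equation}\label{eq:kato}
|V|^2\le\frac{m-1}{m}\,t_1|\nabla\rd u|^2 .
\end{equation}

Let $\theta=\frac{m-2}{m-1}$, $\rho=t_1+\eps$ and $\phi_\eps=\rho^{\theta/2}$. From \eqref{eq:divV}, $\nabla\rho=2V$ and $2-\theta=\frac m{m-1}$ we get
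\[
\theta\dv(\rho^{\theta-1}V)=|\nabla\phi_\eps|^2+(m-2)\Big(1-\frac{t_1}{m}\Big)t_1\rho^{\theta-1}+\theta\rho^{\theta-1}G_\eps,
\]
where
\[
G_\eps=\Big(|\nabla\rd u|^2-\frac{m}{m-1}\frac{|V|^2}{\rho}\Big)+\Big(t_2-\frac{t_1^2}{m}\Big).
\]
Both brackets are non-negative. Since $t_1\rho^{\theta-1}=\phi_\eps^2-\eps\rho^{\theta-1}$, integration yields
\[
(\mu+m-2)\int\phi_\eps^2+\theta\int\rho^{\theta-1}G_\eps\le(m-2)\,|\S^m|\,\eps^\theta .
\]

Suppose that $\mu\ge2-m$. By Fatou's lemma, on the set $\{t_1>0\}$ we have $t_2=t_1^2/m$ and equality in \eqref{eq:kato}. Hence $\gamma_{ij}=\frac{t_1}{m}\delta_{ij}$ on all of $\S^m$. Now \eqref{eq:cons} reads $\frac1m\nabla t_1=\frac12\nabla t_1$, so $t_1$ is a positive constant and $V=0$. Equality in \eqref{eq:kato} gives $\nabla\rd u=0$, and then \eqref{eq:divV} gives $t_1=m$. Thus $u$ is a totally geodesic isometric immersion, that is, an equatorial embedding.
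\end{proof}

\subsection{Counting the negative directions}

\begin{proof}[Proof of Theorem \ref{thm:high}]
For an equatorial embedding, $u^*T\S^k$ is the parallel direct sum of $T\S^m$ and a trivial bundle of rank $k-m$. On the first summand $L$ is the Jacobi operator of the identity of $\S^m$, which has index $m+1$ by Smith \cite{Smi75}. On the second, $L=-\Delta-m$. Hence $\ind(u)=(m+1)+(k-m)=k+1$.

Now assume that $u$ is not an equatorial embedding, so that $\mu<2-m$. Let $\phi$ be an eigenfunction for $\mu$ with $\int\phi^2=1$, and define $w_b$ as in Lemma \ref{lem:test}. Let $\Pi$ be the $L^2$-orthogonal projection onto $\K$. By Lemma \ref{lem:ES}, the quadratic form $I'(b):=I(w_b-\Pi w_b)$ on $\R^{k+1}$ satisfies
\[
I'(b)=I(w_b)+(m-2)\|\Pi w_b\|_{L^2}^2 .
\]
We claim that $I'$ has negative trace on every subspace of dimension $m+1$.

Let $b$ run through an orthonormal basis of such a subspace. Then $\sum_bf_b^2\le1$ and $\sum_b|\nabla f_b|^2\le t_1$. Moreover $\phi D\phi=(\mu-\frac2mt_1)\phi^2\le0$. So \eqref{eq:test} gives
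\[
\sum_bI(w_b)\le\int m\Big(\mu-\frac2mt_1\Big)\phi^2+\int2t_1\phi^2=m\mu .
\]
Next, let $b^\top(x)$ be the orthogonal projection of $b$ onto the image of $\rd u_x$, which has dimension at most $m$. Elements of $\K$ take their values in this image. Hence $\|\Pi w_b\|_{L^2}^2=\int\<\phi\,b^\top,\Pi w_b\>$, and therefore
\[
\sum_b\|\Pi w_b\|_{L^2}^2\le\int\phi^2\sum_b|b^\top|^2\le m .
\]
Altogether, $\sum_bI'(b)\le m(\mu+m-2)<0$, as claimed.

It follows that $I'$ has at most $m$ non-negative eigenvalues. So it is negative definite on a subspace of dimension $k+1-m$. The corresponding fields $w_b-\Pi w_b$ form a subspace of $\K^\perp$ of the same dimension, on which $I$ is negative definite. Since $\K$ and $\K^\perp$ are orthogonal with respect to the index form,
\[
\ind(u)\ge(m+1)+(k+1-m)=k+2 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:CP} and \ref{thm:main}}\label{sec5}

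Steps 1 and 2 below are due to \cite{Riv23,CWZ26,Sur26}. We reproduce them in a form valid for all $m$ and $n$. Step 3 uses the variations introduced in \cite[Section 4]{CWZ26}.

\begin{proof}[Proof of Theorem \ref{thm:CP}]
\noindent{\bf Step 1.} We show that $\K$ is invariant under the complex structure $J$ of $\CP^n$.

Recall that $J$ is parallel and that
\[
\<R(w,v)v,w\>=|w|^2|v|^2-\<w,v\>^2+3\<Jw,v\>^2 .
\]
With $A=\rd u\,(\rd u)^*$, this gives
\[
I(Jw)-I(w)=4\int\big(\<AJw,Jw\>-\<Aw,w\>\big).
\]
Let $w_a=\rd u(X_a)$, where $a$ runs through an orthonormal basis of $\R^{m+1}$. Then $\sum_aw_a\otimes w_a=A$. By Lemma \ref{lem:ES},
\[
\sum_a\int\<(L+m-2)Jw_a,Jw_a\>=-4\int\tr(AJAJ+A^2)=-2\int|AJ-JA|^2 .
\]
Now \eqref{eq:least} implies that $AJ=JA$ and $J\K=\K$. Hence there is a linear map $S$ of $\R^{m+1}$ with
\[
S^2=-{\rm id},\qquad J\,\rd u(X_a)=\rd u(X_{Sa})\quad\text{for all }a\in\R^{m+1}.
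\]
In particular $m=2r+1$ for some $r\ge1$.

\smallskip
\noindent{\bf Step 2.} We show that $u$ factors through the Hopf map of $\S^{2r+1}$.

Let $U(x)=u(x/|x|)$. For $|x|=1$ we have $\rd U_x(a)=\rd u_x(X_a)$. By homogeneity, $\rd U\circ S=J\circ\rd U$ on $\R^{m+1}\setminus\{0\}$. So $U$ is holomorphic with respect to $S$, and $\rd U_x$ annihilates both $x$ and $Sx$. Therefore $U$ descends to a non-constant holomorphic map $h:\CP^r\to\CP^n$.

Such a map has the form $h=[\mathbf p]$, where $\mathbf p=(p_0,\dots,p_n)$ consists of homogeneous polynomials of some degree $d\ge1$ with no common zero other than $0$. This forces $r\le n$. The pull-back of the K\"ahler class is $d$ times the K\"ahler class, so $h$ has rank $r$ somewhere, and hence on a dense open set.

From $AJ=JA$ we get
\[
\rd U\,(S+S^*)\,(\rd U)^*=J\,\rd U(\rd U)^*-\rd U(\rd U)^*J=0 .
\]
Thus $\<Sy,y\>=0$ whenever $y\perp\ker\rd U_x$. For $x$ in a dense set, $\ker\rd U_x={\rm span}\{x,Sx\}$. By continuity, $\<Sy,y\>=0$ whenever $y\perp{\rm span}\{x,Sx\}$ for some $x\ne0$. Every $y$ has this property, since we can choose $x\ne0$ orthogonal to $y$ and to $S^*y$. Hence $S$ is an orthogonal complex structure. After composing $u$ with an isometry, we may assume that $S$ is the standard complex structure of $\C^{r+1}$ and that $u=h\circ\pi$.

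\smallskip
\noindent{\bf Step 3.} We show that $r=n$ and $d=1$.

Let $\mathbf b=(b_0,\dots,b_n)$ consist of homogeneous holomorphic polynomials of degree $d-1$ on $\C^{r+1}$. On any relatively compact open subset of $\C^{r+1}\setminus\{0\}$, the maps $[\mathbf p+t\mathbf b]$ are holomorphic for small real $t$, and hence harmonic. So
\[
W_{\mathbf b}=\frac{\rd}{\rd t}\Big|_{t=0}[\mathbf p+t\mathbf b]
\]
is a Jacobi field along $U$. It is homogeneous of degree $-1$. In polar coordinates, with $\tau=|x|$, the Jacobi operator of $U$ is $-\partial_\tau^2-\frac m\tau\partial_\tau+\tau^{-2}L$. Therefore the restriction of $W_{\mathbf b}$ to $\S^m$ lies in $\ker(L+m-2)$.

If $W_{\mathbf b}=0$, then $\mathbf b=f\mathbf p$, where $f$ is holomorphic on $\C^{r+1}\setminus\{0\}$ and homogeneous of degree $-1$. By Hartogs' theorem $f$ extends across $0$, so $f=0$. Thus the linear map $\mathbf b\mapsto W_{\mathbf b}$ is injective. Comparing real dimensions with \eqref{eq:least}, we find
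\[
2(n+1)\binom{r+d-1}{r}\le m+1=2(r+1).
\]
Since $1\le r\le n$, this forces $r=n$ and $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=\CP^n$. Condition (ii) is necessary by Theorem \ref{thm:CP} and sufficient by Theorem A.

Let $N=\S^k$ with $k\ge\min\{m,7\}$. If $k<m$, then $k\ge7$, and Theorem \ref{thm:low} shows that no map has index $m+1$. If $k\ge m$, Theorem \ref{thm:high} shows that $\ind(u)=m+1$ exactly when $k=m$ and $u$ is an isometry.
\end{proof}

\end{document}
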